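\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\mo}{\mathcal O}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Degrees of Frobenius morphisms and derived categories on toric Deligne--Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
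\maketitle

\begin{abstract}
Let $F_m$ be the $m$-th Frobenius endomorphism of a toric Deligne--Mumford (DM) stack $\X$ of any dimension. We define explicit integers $e$ and $m_0$ and show that, for $m>m_0$, the bundle $F_{m*}\mo_\X$ generates the bounded derived category of $\X$ if and only if $e$ divides $m$. The bound $m_0$ is attained in every dimension. For smooth toric varieties $e=1$, so no divisibility is needed.

We also show that no computable criterion covers all degrees: for each fixed $m\ge6$, it is undecidable whether $F_{m*}\mo_X$ generates the derived category of a given smooth projective toric variety $X$.
\end{abstract}

\section{Introduction}

A generator of a derived category is most useful when it can be written down. On a toric variety, or a toric DM stack $\X$, there is a natural candidate. The $m$-th power map of the torus extends to the \emph{Frobenius morphism} $F_m\colon\X\to\X$, and $F_{m*}\mo_\X$ is a direct sum of explicit line bundles \cite{Th,OU}. We call $m$ the \emph{degree}.

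Bondal \cite{Bo} announced that $F_{m*}\mo_X$ generates $D^b(X)$ for a smooth complete toric variety $X$ and sufficiently divisible $m$. Ohkawa and Uehara \cite{OU} proved this for two dimensional toric DM stacks. The restriction on the dimension was removed by Hanlon, Hicks and Lazarev \cite{HHL}, and independently by Favero and Huang \cite{FH}. A conjecture in \cite{HHL} describes the line bundles which can replace $\mo_X$ in sufficiently divisible degree, and it was recently proved by Dosaev \cite{Do}. The closest earlier work on the degree itself that we know is that of Hanlon and Painter \cite{HP}. For smooth toric varieties they give a condition on $m$ under which every stratum of Bondal's stratification of a real torus contains an $m$-torsion point, so that $F_{m*}\mo_X$ has all possible summands. Such an $m$ must be divisible by the order of every vertex of the stratification.

In this note we ask which degrees actually give generators. The answer involves three integers, which are read off from the stacky fan (Definition \ref{def:inv}). Let $N$ be the abelian group in which the stacky fan lies. Then
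\begin{itemize}
\item $q$ is the largest exponent of a quotient of $N$ by $\dim\X$ linearly independent ray generators;
\item $\delta\le q$ is the largest exponent of a stabilizer group of $\X$;
\item $e$ is the least common multiple, over the linear subspaces $V\subset N_\R$ which are unions of cones, of the exponents of the torsion subgroups of $N/\langle\text{ray generators in }V\rangle$.
\end{itemize}

\begin{mainthm}[=Theorem \ref{thm}]
Let $\X$ be a toric DM stack of dimension $n\ge1$. Put
$$
m_0=q\bigl(n-1+\min\{\delta,q-1\}\bigr)\ \text{ if }q\ge2,\qquad m_0=n\ \text{ if }q=1.
$$
\begin{enumerate}
\item If $F_{m*}\mo_\X$ generates $D^b(\X)$, then $e$ divides $m$.
\item If $e$ divides $m$ and $m>m_0$, then $F_{m*}\mo_\X$ generates $D^b(\X)$.
\item For all values $n,q\ge1$ there is an $\X$ with $e=1$ and $\delta=q$ for which $F_{m_0*}\mo_\X$ does not generate $D^b(\X)$.
\end{enumerate}
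\end{mainthm}

Thus for $q\ge2$ the best possible bound in terms of $n$ and $q$ is $q(n+q-2)$. In the two dimensional setting of \cite{OU} it is $q^2$.

For a smooth toric variety $X$ we have $e=\delta=1$. Hence \emph{$F_{m*}\mo_X$ generates $D^b(X)$ for every $m>nq$}, where $q$ is at most the largest absolute value of an $n\times n$ minor of the matrix of rays. This does not follow from \cite{HHL,FH} by counting lattice points, because some summands can be missing for infinitely many $m$ (Remark \ref{rem:missing}). Our proof does not use their results. For varieties we show that the linear growth in $q$ is optimal (Proposition \ref{prop:surface}), but we do not determine the best constant.

One would like a criterion which is also valid for $m\le m_0$. We give one for weighted projective spaces (Theorem \ref{thm:wps}). In general no computable criterion exists:

\begin{thm}[=Theorem \ref{thm:undec}]
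Fix $m\ge6$. No algorithm decides, given the fan of a smooth projective toric variety $X$, whether $F_{m*}\mo_X$ generates $D^b(X)$.
\end{thm}

The proof of Main Theorem has four steps.
\begin{enumerate}
\item We show that divisibility by $e$ is necessary, by computing cohomology on open substacks.
\item We attach a complex of line bundles to a half-space. It shows that only certain \emph{essential} cells of Bondal's stratification are needed for generation.
\item We solve the problem for weighted projective spaces, which provide the extremal examples.
\item We find $m$-torsion points in the essential cells, by adapting Brauer's argument \cite{Br} for the coin problem.
\end{enumerate}

In \S\ref{sec:stacks} we fix notation and define $q$, $\delta$ and $e$. In \S\ref{sec:frob} we recall the summands of $F_{m*}\mo_\X$ and carry out step (i). Steps (ii) and (iii) occupy \S\ref{sec:cell} and \S\ref{sec:wps}. In \S\ref{sec:proof} we carry out step (iv) and prove Main Theorem. In \S\ref{sec:small} we study small degrees on smooth projective varieties.

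\paragraph{Notation}
We work over $\C$, and $D^b(\X)$ is the bounded derived category of coherent sheaves. We put $[s]=\{1,\dots,s\}$. The dot product is written $(u,b)$, and $\lfloor v\rfloor$ is the componentwise floor of a vector. The \emph{order} of $u\in\Q^k$ is the least $c\in\Z_{>0}$ with $cu\in\Z^k$.

\section{Toric DM stacks}\label{sec:stacks}

\subsection{Definitions}
We follow \cite{BCS} and \cite[\S2]{OU}. Let $N$ be a finitely generated abelian group of rank $n\ge1$, and let $(\Delta,\beta)$ be a stacky fan. Thus $\Delta$ is a simplicial fan in $N_\R$ with rays $\rho_1,\dots,\rho_s$, and $\beta\colon\Z^s\to N$ sends the basis vector $f_i$ to an element whose image $\bar b_i\in N_\R$ generates $\rho_i$. The rays are assumed to span $N_\R$, but $\Delta$ need not be complete. We identify a cone with the set of indices of its rays.

Write $N=\coker A$ with $A\colon\Z^r\to\Z^{n+r}$ injective, and lift $\beta$ to a matrix $B=(b_1|\cdots|b_s)$ with $b_i\in\Z^{n+r}$. Let $G$ be the diagonalizable group with character group
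$$
G^\vee=\coker\bigl({}^t(B|A)\colon\Z^{n+r}\to\Z^s\oplus\Z^r\bigr).
$$
The ring $S=\C[z_1,\dots,z_s]$ is $G^\vee$-graded, and $\deg z^k$ is the class of $(k,0)$. For $\sigma\in\Delta$ put $U_\sigma=\{z\in\C^s\mid z_i\ne0\text{ for }i\notin\sigma\}$. The toric DM stack is
$$
\X=\Bigl[\bigcup_{\sigma\in\Delta}U_\sigma\Big/G\Bigr].
$$
It has toric divisors $\mc D_i=[z_i=0]$ and closed substacks $\mc Z_\tau=\bigcap_{i\in\tau}\mc D_i$ for $\tau\in\Delta$. The class $\chi\in G^\vee$ of $(k,l)\in\Z^s\oplus\Z^r$ defines a line bundle $\mo_\X(\chi)=\mo_\X(\sum k_i\mc D_i)_l$, which we abbreviate to $\mo_\X(k\mc D)_l$.

\subsection{Three invariants of stacky fans}
For $J\subset[s]$ put $N_J=N/\langle\beta(f_j)\mid j\in J\rangle$, and let $e_J$ be the exponent of the torsion subgroup of $N_J$. For a linear subspace $V\subset N_\R$ put $J(V)=\{i\mid\bar b_i\in V\}$.

\begin{defn}\label{def:inv}
We put
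\begin{align*}
q&=\max\{e_J\mid(\bar b_j)_{j\in J}\text{ is a basis of }N_\R\},\qquad
\delta=\max\{e_\tau\mid\tau\in\Delta\},\\
e&=\lcm\{e_{J(V)}\mid V\text{ is a linear subspace which is a union of cones of }\Delta\}.
\end{align*}
The subspace $V=0$ is included.
\end{defn}

The torsion subgroup of $N_\tau$ is isomorphic to the generic stabilizer of $\mc Z_\tau$. If $\tau$ is contained in a basis $J$, then $N_\tau\to N_J$ has free kernel. Hence $\delta\le q$. On a smooth toric variety $\delta=1$. In that case also $e=1$, because each $V$ as above contains a cone whose generators form a basis of $N\cap V$.

We put
$$
W=\{u\in\R^{n+r}\mid{}^tAu\in\Z^r\},\qquad W_J=\{u\in W\mid(u,b_j)\in\Z\text{ for }j\in J\}.
$$
The connected components of $W$ are translates of $M_\R:=\ker{}^tA=\Hom(N,\R)$. The components of $W_J$ are the affine subspaces obtained by fixing ${}^tAu$ and the $(u,b_j)$ for $j\in J$.

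\begin{lem}\label{lem:comp}
Every component of $W_J$ meets $\frac1m\Z^{n+r}$ if and only if $e_J$ divides $m$.
\end{lem}

\begin{proof}
The group $W_J/\Z^{n+r}=\Hom(N_J,\R/\Z)$ is the product of a compact torus and a finite group of exponent $e_J$. Each component of $W_J$ maps onto a component of this group. All components of the group contain $m$-torsion points exactly when $m$ kills the finite factor.
\end{proof}

\section{Frobenius push-forward and divisibility}\label{sec:frob}

\subsection{Generators}
For a set $\mc S$ of objects of $D^b(\X)$, let $\langle\mc S\rangle$ be the smallest thick subcategory containing $\mc S$. We say that $\mc S$ \emph{generates} if $\langle\mc S\rangle=D^b(\X)$. We use three standard facts.
\begin{itemize}
\item[(G1)] The line bundles $\mo_\X(k\mc D)_l$ generate. Indeed, each coherent sheaf comes from a finitely generated graded $S$-module, and $S$ has finite global dimension.
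\item[(G2)] Suppose that each member of $\mc S$ lies in some component of a semi-orthogonal decomposition. Then $\mc S$ generates if and only if each component is generated by the members it contains. This follows by applying the projection functors.
\item[(G3)] A set $\mc S$ of vector bundles on a smooth projective variety $Y$ generates if and only if there is no non-zero $\mc G\in D(\operatorname{Qcoh}Y)$ with $\RG(\mc G\otimes\mc E)=0$ for all $\mc E\in\mc S$. This is \cite[Theorems 2.1.2 and 3.1.1]{BV}, applied to the dual bundles.
\end{itemize}

\subsection{Direct summands}
The morphism $F_m$ is induced by the $m$-th power maps of $\C^s$ and $G$. The functor $F_{m*}$ is exact. It sends a graded module $L$ to $\bigoplus_\chi L_{m\chi}$, on which $z_i$ acts as $z_i^m$. Sorting monomials by their exponents modulo $m$ gives
\begin{equation}\label{eq:push}
F_{m*}\mo_\X(\chi)=\bigoplus_{j\in\{0,\dots,m-1\}^s}\ \bigoplus_{m\chi'=\chi-\deg z^j}\mo_\X(\chi').
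\end{equation}
This is proved in \cite[\S4.3]{OU}, and the computation does not use completeness. For $u\in W$ put
$$
\mc L_u=\mo_\X\bigl(\lfloor{}^tBu\rfloor\mc D\bigr)_{{}^tAu}.
$$
It depends only on $u$ modulo $\Z^{n+r}$. If $\chi=0$ and $\chi'$ is the class of $(k,l)$, the condition in \eqref{eq:push} says that $(mk+j,ml)=({}^tBx,{}^tAx)$ for some $x\in\Z^{n+r}$. Putting $u=x/m$, we see that
\begin{equation}\label{eq:summands}
\text{the line bundles occurring in }F_{m*}\mo_\X\text{ are the }\mc L_u\text{ with }u\in W\cap\tfrac1m\Z^{n+r}.
\end{equation}

\subsection{The divisibility obstruction}
Let $V\subset N_\R$ be a linear subspace which is a union of cones, and let $\X_V\subset\X$ be the open substack given by the cones in $V$. Such subspaces were used in \cite[\S5]{HHL} to obstruct generation by push-forwards of non-trivial line bundles on varieties. On a stack they already give an obstruction for $\mo_\X$.

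\begin{lem}\label{lem:van}
Let $u\in W$ be a rational point with $\RG(\X_V,\mc L_u)\ne0$. Then there is $x\in\Z^{n+r}$ such that $u-x$ lies in $M_\R$ and vanishes on $V$.
\end{lem}

\begin{proof}
The coarse moduli space of $\X_V$ is the product of a complete toric variety and a torus, so $H^i(\X_V,\mo)=0$ for $i>0$. The bundle $\mc L_u$ is a summand of some $F_{c*}\mo_\X$, and $F_c^{-1}(\X_V)=\X_V$. Hence $H^i(\X_V,\mc L_u)=0$ for $i>0$.

Therefore $\mc L_u$ has a non-zero section on $\X_V$, and we can take it to be a Laurent monomial $z^k$ with $k_j\ge0$ for $j\in J(V)$. Comparing degrees, we find $x\in\Z^{n+r}$ such that $w=u-x$ satisfies ${}^tAw=0$ and $k=\lfloor{}^tBw\rfloor$. Thus $w\in M_\R$ is non-negative on the $\bar b_j$ with $j\in J(V)$. These vectors generate $V$ as a cone, so $w|_V=0$.
\end{proof}

\begin{prop}\label{prop:nec}
If $F_{m*}\mo_\X$ generates $D^b(\X)$, then $e$ divides $m$.
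\end{prop}

\begin{proof}
Suppose that $e_{J(V)}\nmid m$ for some $V$ as above. By Lemma \ref{lem:comp}, some component $\Omega$ of $W_{J(V)}$ misses $\frac1m\Z^{n+r}$. Take a rational point $u_0\in\Omega$. The numbers $(u_0,b_j)$ are integers for $j\in J(V)$, and the other divisors $\mc D_j$ do not meet $\X_V$. Hence $\mc L_u\otimes\mc L_{u_0}^{-1}\cong\mc L_{u-u_0}$ on $\X_V$ for all $u\in W$.

Let $u\in W\cap\frac1m\Z^{n+r}$. If $\mc L_{u-u_0}$ had cohomology on $\X_V$, Lemma \ref{lem:van} would give $x\in\Z^{n+r}$ with $u-x\in\Omega$, which is impossible. So the exact functor $\RG(\X_V,-\otimes\mc L_{u_0}^{-1})$ kills $\langle F_{m*}\mo_\X\rangle$. It does not kill $\mc L_{u_0}$.
\end{proof}

\section{Cellular complexes and essential cells}\label{sec:cell}

\subsection{The complex of a half-space}
We construct a cellular complex of monomial ideals in the manner of \cite{BS}. It is a local relative of the resolutions in \cite{HHL}, and it imitates a microlocal stalk in the constructible picture of \cite{Bo,FH}. See also \cite{Yi} for a related approach to generation.

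Fix $I\subset[s]$, let $V$ be the span of the $\bar b_i$ with $i\in I$, and fix $\xi\in V$. For $w\in V^*$ put
$$
E_w=\sum_{i\in I,\ w(\bar b_i)<0}\mc D_i.
$$
The signs of $w(\xi)$ and of the $w(\bar b_i)$, $i\in I$, divide $V^*$ into relatively open cones with pointed closures. Let $\Phi$ be the set of those cones on which $w(\xi)\le0$. The divisor $E_w$ is constant on each $\kappa\in\Phi$, and we call it $E_\kappa$. If $\kappa'\subset\bar\kappa$, then $E_{\kappa'}\le E_\kappa$, so that $\mo_\X(-E_\kappa)\subset\mo_\X(-E_{\kappa'})$.

The cones of $\Phi$ cut out a regular cell complex on the unit sphere, with $\{0\}$ as the cell of dimension $-1$. We choose orientations and multiply the above inclusions by the incidence numbers. This gives a complex $\mc K=\mc K(I,\xi)$ with
$$
\mc K_p=\bigoplus_{\kappa\in\Phi,\ \dim\kappa=p}\mo_\X(-E_\kappa),\qquad\mc K_0=\mo_\X.
$$

\begin{lem}\label{keylemma}
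\begin{enumerate}
\item If $\xi$ lies in no cone $\tau\in\Delta$ with $\tau\subset I$, then $\mc K$ is exact.
\item If $\xi$ lies in the relative interior of a cone $\tau\in\Delta$ with $\tau\subset I$, then $\mc K$ is quasi-isomorphic to a shift of $\mo_\X(-\sum_{i\in I\setminus\tau}\mc D_i)|_{\mc Z_\tau}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\sigma\in\Delta$. The coordinate ring of $U_\sigma$ has a basis of monomials $z^a$ with $a\in\Z^s$ and $a_i\ge0$ for $i\in\sigma$. On $U_\sigma$ the complex $\mc K$ is $\Z^s$-graded. Put $J=J(a)=\{j\in I\cap\sigma\mid a_j=0\}$, which is a face of $\sigma$. The monomial $z^a$ lies in the ideal of $E_\kappa$ if and only if $\kappa$ is contained in
$$
P_J=\{w\in V^*\mid w(\xi)\le0,\ w(\bar b_j)\ge0\text{ for }j\in J\}.
$$
So the degree $a$ part of $\mc K$ is the augmented chain complex of the intersection of $P_J$ with the unit sphere.

If $P_J$ is not a linear subspace, this intersection is a ball and the degree $a$ part is exact. If $P_J$ is a linear subspace, the homology is one dimensional and lies in degree $\dim P_J$. Now $P_J$ is a subspace if and only if its dual cone is. The dual cone is generated by $-\xi$ and the $\bar b_j$ with $j\in J$, so it is a subspace if and only if these vectors satisfy a relation with all coefficients positive. This means that $\xi$ lies in the relative interior of the cone $J\in\Delta$. We have proved (i).

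In case (ii), homology occurs exactly when $J(a)=\tau$, and only in degree $p=\dim P_\tau$. Put $E=\sum_{i\in I\setminus\tau}\mc D_i$. For $\kappa\subset P_\tau$ we have $E_\kappa\le E$. Hence the fundamental cycle of $P_\tau$ defines a global map $\mo_\X(-E)\to\mc H_p(\mc K)$. On $U_\sigma$ its source is spanned by the $z^a$ with $J(a)\subset\tau$, and it is bijective in the degrees with $J(a)=\tau$. So it is surjective, and its kernel is spanned by the $z^a$ with $J(a)\subsetneq\tau$. This kernel is $\sum_{j\in\tau}\mo_\X(-E-\mc D_j)$, which proves (ii).
\end{proof}

\subsection{Essential cells}
The hyperplanes $(u,b_i)=k$, for $i\in[s]$ and $k\in\Z$, divide each component of $W$ into relatively open polytopes, which we call \emph{cells}. Modulo $\Z^{n+r}$ this is Bondal's stratification, in the form used in \cite{HHL,HP}. The bundle $\mc L_u$ is constant on a cell $C$, and we call it $\mc L_C$. We put
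$$
I(C)=\{i\mid(u,b_i)\in\Z\text{ for }u\in C\},\qquad V(C)=\sum_{i\in I(C)}\R\bar b_i.
$$
The affine span of $C$ is a component of $W_{I(C)}$, of dimension $n-\dim V(C)$. The vertices of $\bar C$ are zero dimensional cells. Each of them lies in $W_J$ for some basis $J$, and therefore has order at most $q$.

\begin{defn}
A cell $C$ is \emph{essential} if $V(C)$ is covered by the cones $\tau\in\Delta$ with $\tau\subset I(C)$.
\end{defn}

If $C$ is essential, then $V(C)$ is a union of cones. Moreover $I(C)=J(V(C))$, since a ray of $\Delta$ contained in a cone of $\Delta$ is a face of that cone.

\begin{prop}\label{prop:crit}
Let $\mc T\subset D^b(\X)$ be a thick subcategory. Suppose that, for every $\tau\in\Delta$, every component of $W_\tau$ contains a point $u_0$ with the following property:
\begin{itemize}
\item[$(*)$] $\mc L_C\in\mc T$ for all essential cells $C$ with $u_0\in\bar C$.
\end{itemize}
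Then $\mc T=D^b(\X)$.
\end{prop}

\begin{proof}
Let $u$ lie in a cell $C$, and take $I=I(C)$ in the construction above. Extend $w\in V(C)^*$ to an element of $M_\R$. For small $\varepsilon>0$ we have
\begin{equation}\label{eq:perturb}
\mc L_u(-E_w)=\mc L_{u+\varepsilon w}.
\end{equation}
The cell of $u+\varepsilon w$ contains $C$ in its closure, and it has larger dimension than $C$ if $w|_{V(C)}\ne0$.

First let $u_0$ satisfy $(*)$. We show that $\mc L_C\in\mc T$ for \emph{all} cells with $u_0\in\bar C$, by descending induction on $\dim C$. If $C$ is not essential, there is $\xi\in V(C)$ to which Lemma \ref{keylemma} (i) applies. Then $\mc K(I(C),\xi)\otimes\mc L_C$ is exact and has $\mc L_C$ in degree $0$. Its other terms lie in $\mc T$ by \eqref{eq:perturb} and induction. Hence $\mc L_C\in\mc T$.

Next we show that $\mo_\X(k\mc D)_l|_{\mc Z_\tau}\in\mc T$ for all $k$, $l$ and $\tau\in\Delta$, by descending induction on $\dim\tau$. The columns of $A$ and the $b_j$ with $j\in\tau$ are linearly independent. So the equations ${}^tAu=l$ and $(u,b_j)=k_j$ for $j\in\tau$ define a component of $W_\tau$. Take $u_0$ in it satisfying $(*)$. Let $C_0$ be the cell of $u_0$, so that $\tau\subset I(C_0)$, and take $\xi$ in the relative interior of $\tau$. All terms of $\mc K(I(C_0),\xi)\otimes\mc L_{u_0}$ lie in $\mc T$, by \eqref{eq:perturb} and the previous paragraph. Lemma \ref{keylemma} (ii) now gives
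$$
\mo_\X(k'\mc D)_l|_{\mc Z_\tau}\in\mc T\quad\text{for some $k'$ with $k'_j=k_j$ for all $j\in\tau$}.
$$
For $i\notin\tau$ and $\mc L=\mo_\X(k''\mc D)_l$ with any $k''$, there is an exact sequence
$$
0\to\mc L(-\mc D_i)|_{\mc Z_\tau}\to\mc L|_{\mc Z_\tau}\to\mc L|_{\mc Z_\tau\cap\mc D_i}\to0.
$$
Its last term is zero if $\tau\cup\{i\}$ is not a cone, and otherwise lies in $\mc T$ by induction. So we can change $k'$ into $k$ one step at a time, and the induction is complete.

The case of the zero cone, together with (G1), gives $\mc T=D^b(\X)$.
\end{proof}

\section{Weighted projective spaces}\label{sec:wps}

The stack $\PP(a_0,\dots,a_n)$ is given by $N=\Z^{n+1}/\Z\,{}^t(a_0,\dots,a_n)$ and the quotient map $\beta$. Its cones are the proper subsets of the set of rays. Here $G^\vee=\Z$ and $\deg z_i=a_i$. If $J$ omits only the index $i$, then $N_J=\Z/a_i\Z$. The only subspaces which are unions of cones are $0$ and $N_\R$. Hence
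$$
q=\delta=\max_i a_i,\qquad e=\gcd(a_0,\dots,a_n).
$$

\begin{thm}\label{thm:wps}
Let $\X=\PP(a_0,\dots,a_n)$ and $m\ge1$. Then $F_{m*}\mo_\X$ generates $D^b(\X)$ if and only if $m=\sum_ia_ic_i$ for some positive integers $c_0,\dots,c_n$.
\end{thm}

\begin{proof}
Put $a=\sum a_i$. By \eqref{eq:push}, every summand of $F_{m*}\mo_\X$ has the form $\mo(k-a)$ with $1\le k\le a$. Substituting $y_i=m-j_i$, we see that $\mo(k-a)$ occurs if and only if
\begin{equation}\label{eq:coin}
km=\sum_ia_iy_i\quad\text{for some integers }1\le y_i\le m.
\end{equation}
For $k=1$ this is the stated condition. If it fails, then $\RG(-\otimes\mo(-1))$ kills every summand, because $\mo(-j)$ has no cohomology for $0<j<a$. This functor does not kill $\mo(1)$, so $F_{m*}\mo_\X$ does not generate.

Conversely let $m=\sum a_ic_i$ with all $c_i\ge1$. By the Koszul complex of $z_0,\dots,z_n$ and (G1), the bundles $\mo(1-a),\dots,\mo$ generate. So it suffices to solve \eqref{eq:coin} for each $k$. Assume $a_0\le\dots\le a_n$, and write $k=a_0+\dots+a_{p-1}+h$ with $1\le h\le a_p$. For $i<p$ put $\lambda_i=\lceil hc_i/a_p\rceil\le c_i$. Define
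$$
y_i=m+hc_i-a_p\lambda_i\ \ (i<p),\qquad y_p=hc_p+\sum_{i<p}a_i\lambda_i,\qquad y_i=hc_i\ \ (i>p).
$$
Then $\sum a_iy_i=m\sum_{i<p}a_i+hm=km$. For $i<p$ we have $0\le m-a_p<y_i\le m$. Also $1\le y_p\le\sum_{i\le p}a_ic_i\le m$, and $1\le y_i\le a_ic_i\le m$ for $i>p$.
\end{proof}

\section{Proof of Main theorem}\label{sec:proof}

The following lemma is a geometric form of Brauer's bound \cite{Br}.

\begin{lem}\label{lem:simplex}
Let $u_0,\dots,u_d\in\Q^k$ be affinely independent points of orders $q_0,\dots,q_d\le q$, and put $g=\gcd(q_0,\dots,q_d)$. Suppose that their affine span meets $\frac1m\Z^k$ and that $m>q(d-1+q_0/g)$. Then the relative interior of their convex hull meets $\frac1m\Z^k$.
\end{lem}

\begin{proof}
By assumption there are real numbers $\lambda_j$ with
$$
\sum_j\lambda_jq_j=m,\qquad\sum_j\lambda_jq_ju_j\in\Z^k.
$$
We must make all $\lambda_j$ positive, since then $\frac1m\sum\lambda_jq_ju_j$ is the required point. Both conditions are preserved if we add to $(\lambda_j)$ an integer vector $(c_j)$ with $\sum c_jq_j=0$.

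Put $g_j=\gcd(q_0,\dots,q_j)$, and put $p_j=g_{j-1}/g_j$ for $j\ge1$. The number $p_jq_j$ is divisible by $g_{j-1}$, so it is an integer combination of $q_0,\dots,q_{j-1}$. Hence we can change $\lambda_j$ by any multiple of $p_j$ without changing $\lambda_{j+1},\dots,\lambda_d$. Doing this for $j=d,\dots,1$ in turn, we arrange that $0<\lambda_j\le p_j$ for all $j\ge1$. The $p_j$ are positive integers with product $q_0/g$, so $\sum_{j\ge1}(p_j-1)\le q_0/g-1$. Therefore
$$
\lambda_0q_0\ge m-q\sum_{j\ge1}p_j\ge m-q(d-1+q_0/g)>0,
$$
and $\lambda_0$ is positive too.
\end{proof}

\begin{thm}\label{thm}
Let $\X$ be a toric DM stack of dimension $n\ge1$. Put $\delta'=\min\{\delta,q-1\}$ if $q\ge2$, put $\delta'=1$ if $q=1$, and let $m_0=q(n-1+\delta')$.
\begin{enumerate}
\item If $F_{m*}\mo_\X$ generates $D^b(\X)$, then $e$ divides $m$.
\item If $e$ divides $m$ and $m>m_0$, then $F_{m*}\mo_\X$ generates $D^b(\X)$.
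\item For all values $n,q\ge1$ there is an $\X$ with $e=1$ and $\delta=q$ for which $F_{m_0*}\mo_\X$ does not generate $D^b(\X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) This is Proposition \ref{prop:nec}.

(ii) We apply Proposition \ref{prop:crit} to $\mc T=\langle F_{m*}\mo_\X\rangle$. By Lemma \ref{lem:comp}, each component of $W_\tau$ contains a point $u_0$ of order at most $e_\tau\le\delta$. Let $C$ be an essential cell of dimension $d\le n$ with $u_0\in\bar C$. By \eqref{eq:summands}, it suffices to find a point of $\frac1m\Z^{n+r}$ in $C$.

The affine span of $C$ is a component of $W_{J(V(C))}$, and $e_{J(V(C))}$ divides $e$. So this span meets $\frac1m\Z^{n+r}$ by Lemma \ref{lem:comp}. Choose vertices $u_1,\dots,u_d$ of $\bar C$ such that $u_0,\dots,u_d$ are affinely independent. The relative interior of their convex hull lies in $C$, and their orders $q_j$ are at most $q$.

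Renumber these points so that $q_0$ is the smallest order, and put $g=\gcd(q_0,\dots,q_d)$. Then $q_0\le\delta$. If $q_0<q$, then $q_0/g\le\delta'$. If $q_0=q$, then all the orders are equal and $q_0/g=1\le\delta'$. In both cases $m>m_0\ge q(d-1+q_0/g)$, and Lemma \ref{lem:simplex} gives the point.

(iii) For $q=1$ apply Theorem \ref{thm:wps} to $\PP^n$. For $q\ge2$ take $\X=\PP(q-1,q,\dots,q)$, for which $e=1$, $\delta=q$ and $m_0=q(n+q-2)$. Suppose that $m_0=(q-1)c_0+q(c_1+\dots+c_n)$ with all $c_i\ge1$. Then $q$ divides $c_0$, so the right hand side is at least $q(q-1)+nq>m_0$. This is a contradiction, and Theorem \ref{thm:wps} applies.
\end{proof}

\begin{rem}\label{rem:missing}
Let $X$ be a smooth complete toric surface whose rays include $(2,-1)$, $(-1,2)$ and $(-1,-1)$. These vectors sum to zero, and $u=(1/3,2/3)$ takes the integer values $0,1,-1$ on them. So $u$ is the only point at which the three floors are $0,1,-1$. It follows that $\mc L_u$ is a summand of $F_{m*}\mo_X$ only if $3$ divides $m$. Nevertheless $F_{m*}\mo_X$ generates for all $m>2q$.
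\end{rem}

\section{Frobenius morphisms of small degree}\label{sec:small}

\subsection{Examples of smooth varieties}
For smooth varieties, the bound $m_0=nq$ is attained by $\PP^n$. The next result shows that it has the right order of growth in $q$. In particular no bound depends on the dimension alone.

\begin{prop}\label{prop:surface}
For every prime $p$ and every $n\ge2$, there is a smooth projective toric variety $X$ of dimension $n$ with $q=p-1$ such that $F_{p*}\mo_X$ does not generate $D^b(X)$.
\end{prop}

\begin{proof}
Let $X$ be the complete toric surface with rays $\pm(0,1)$ and $\pm(1,k)$ for $0\le k\le p-1$. It is smooth and projective, and $q=p-1$. The ray generators sum to zero, so $\deg\mo_X(\sum k_i\mc D_i)=\sum k_i$ is well defined on $\Pic X$. It is positive on non-zero effective classes.

Let $\mc S$ be the set of isomorphism classes of the $\mc L_u$ with $u\in\frac1p\Z^2\setminus\Z^2$. The $p+1$ pairs $\pm v$ of rays represent each point of $\PP^1(\mathbb F_p)$ once. So for such a $u$ exactly one pair has $(u,v)\in\Z$, and $\deg\mc L_u=-p$. Hence there are no non-zero maps between distinct members of $\mc S$, and each has endomorphism ring $\C$. By Ringel's theorem \cite[1.2]{Ri}, the iterated extensions of such a family form a subcategory closed under kernels, cokernels and extensions. Therefore all objects of $\langle\mc S\rangle$ have locally free cohomology sheaves.

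By Lemma \ref{lem:van} with $V=N_\R$, we have $\mc S\subset\mo_X^\perp$. If $F_{p*}\mo_X$ generated, (G2) would give $\langle\mc S\rangle=\mo_X^\perp$. But $\mo_X^\perp$ contains the torsion sheaf $\mo_{\mc D_1}(-1)$, a contradiction.

For $n>2$ take $X\times(\PP^1)^{n-2}$, which has the same $q$. Restriction to a fiber $X\times\{\mathrm{pt}\}$ is essentially surjective on derived categories, and it sends $F_{p*}\mo$ to a sum of copies of $F_{p*}\mo_X$.
\end{proof}

\subsection{Line bundles on products of projective lines}
Let $K$ be a non-empty finite simplicial complex on the vertex set $[k]$, and let $\mc P$ be its poset of non-empty faces. Put $Y=(\PP^1)^k$, and let $\one_I\in\Z^k$ be the indicator vector of $I\subset[k]$. Let $\mc S_K$ consist of the following line bundles on $Y$:
\begin{itemize}
\item[(a)] $\mo(\one_I)$ for $I\notin\mc P$;
\item[(b)] $\mo(\one_I+2\cdot\one_{\{i\}})$ for $i\notin I$ with $I,\,I\cup\{i\}\in\mc P$;
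\item[(c)] $\mo(2,\dots,2)$.
\end{itemize}

\begin{lem}\label{lem:contr}
Suppose that $K$ has the integral homology of a point. Then $\mc S_K$ generates $D^b(Y)$ if and only if $K$ is contractible.
\end{lem}

\begin{proof}
Put $H_i=H^0(Y,\mo(\one_{\{i\}}))$. The $i$-th factor has the Euler sequence
$$
0\to\mo\to\mo(\one_{\{i\}})\otimes H_i^*\to\mo(2\cdot\one_{\{i\}})\to0.
$$
The tensor product of the $k$ injections is a commutative cube of bundles $\mc E_I=\mo(\one_I)\otimes\bigotimes_{i\in I}H_i^*$. The cone of $\mc E_I\to\mc E_{I\cup\{i\}}$ is a sum of copies of $\mo(\one_I+2\cdot\one_{\{i\}})$. The total complex of the cube is quasi-isomorphic to a shift of $\mo(2,\dots,2)$.

For a complex $\mc G$ of quasi-coherent sheaves, let $Q_I$ be the \v Cech complex of $\mc G\otimes\mc E_I$ for a fixed finite affine cover. These form a commutative cube $Q$. We have $\RG(\mc G\otimes\mc L)=0$ for all $\mc L\in\mc S_K$ if and only if the following hold:
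\begin{itemize}
\item[(a$'$)] $Q_I$ is acyclic for $I\notin\mc P$;
\item[(b$'$)] $Q_I\to Q_{I'}$ is a quasi-isomorphism for $I\subset I'$ in $\mc P$;
\item[(c$'$)] the total complex $C(K,Q)$ of the simplicial cochains $\bigoplus_{I\in\mc P}Q_I[1-|I|]$ is acyclic.
\end{itemize}
In (c$'$) we have discarded from the cube the terms which are acyclic by (a$'$).

Suppose that $K$ is contractible and that these conditions hold. By (b$'$), the functor $I\mapsto H^b(Q_I)$ on $\mc P$ is a local system on $K$, hence constant. So the spectral sequence $H^a(K,H^b(Q))\Rightarrow H^{a+b}(C(K,Q))$ is concentrated in $a=0$. By (c$'$) and (a$'$), every $Q_I$ is acyclic. The bundles $\mo(\one_I)$, $I\subset[k]$, generate $D^b(Y)$, so $\mc G=0$. By (G3), $\mc S_K$ generates.

Suppose that $K$ is not contractible. Then $\pi_1(K)\ne1$ by the theorems of Hurewicz and Whitehead. The regular representation gives a non-constant local system $\Lambda$, which we view as a functor from $\mc P$ to vector spaces. In the derived category of such functors, $C(K,-)$ computes $\mathbf R\!\Hom(\C_K,-)$, where $\C_K$ is the constant functor. Let $\Lambda'$ be a complex of functors representing the cone of the evaluation map
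$$
C(K,\Lambda)\otimes\C_K\to\Lambda.
$$
Its transition maps are quasi-isomorphisms. Since $C(K,\C_K)\simeq\C$, the complex $C(K,\Lambda')$ is acyclic. Since $\Lambda$ is not constant, $\Lambda'$ is not acyclic. Put $\Lambda'_I=0$ for $I\notin\mc P$. This gives a commutative cube, because a set lying between two members of $\mc P$ belongs to $\mc P$. The cube $\Lambda'$ satisfies (a$'$)--(c$'$).

It remains to realize it by some $\mc G$. The tilting bundle $\bigoplus_I\mo(-\one_I)$ identifies $D(\operatorname{Qcoh}Y)$ with the derived category of families $(M_I)_{I\subset[k]}$ of vector spaces with commuting maps $M_I\otimes H_i\to M_{I\cup\{i\}}$ for $i\notin I$. Here $\mc G$ corresponds to $M_I=\RG(\mc G(\one_I))$. Thus $Q_I\simeq M_I\otimes\bigotimes_{i\in I}H_i^*$, with the adjoint maps as transition maps. Take
$$
M_I=\Lambda'_I\otimes\bigotimes_{i\notin I}H_i^*,
$$
with structure maps given by those of $\Lambda'$ and the pairings $H_i^*\otimes H_i\to\C$. The corresponding $\mc G$ is non-zero and has $Q\simeq\Lambda'\otimes\bigotimes_{i=1}^kH_i^*$. By (G3), $\mc S_K$ does not generate.
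\end{proof}

\subsection{Undecidability}
We now encode any finite set of line bundles on $Y=(\PP^1)^k$ in a Frobenius push-forward. By \eqref{eq:push}, on $\PP^1$ we have
\begin{equation}\label{eq:line}
F_{m*}\mo(mc+m-1)=\mo(c)^{\oplus m}.
\end{equation}
If $d\not\equiv-1\pmod m$, then $F_{m*}\mo(d)$ has summands of two consecutive degrees, so it generates $D^b(\PP^1)$. We also note that $F_{m*}$ commutes with external tensor products. On a product of lines, external products of generators generate, by (G1).

\begin{lem}\label{lem:encode}
Let $m\ge6$, and let $\mc S=\{\mo(d^1),\dots,\mo(d^{t-1})\}$, with $t\ge2$ and $d^h\in\Z^k$, be a set of line bundles on $Y$. One can effectively construct a smooth projective toric variety $X$ such that $F_{m*}\mo_X$ generates $D^b(X)$ if and only if $\mc S$ generates $D^b(Y)$.
\end{lem}

\begin{proof}
All congruences below are modulo $m$.

\emph{Step 1: projective bundles.} Let $\mc A_0,\dots,\mc A_t$ be line bundles on a product $Y'$ of projective lines, to be chosen in Step 2. Put $\mc A^x=\bigotimes_i\mc A_i^{x_i}$ for $x\in\Z^{t+1}$. With $\PP=\operatorname{Proj}\operatorname{Sym}$, consider
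$$
\pi\colon X=\PP(\mc A_0\oplus\mo^{\oplus(m-1)})\times_{Y'}\PP(\mc A_1\oplus\mo)\times_{Y'}\dots\times_{Y'}\PP(\mc A_t\oplus\mo)\to Y'.
$$
By Orlov's projective bundle formula \cite{Or}, $D^b(X)$ has a semi-orthogonal decomposition into the categories $\pi^*D^b(Y')\otimes\mo(-j)$, where $j=(j_0,\dots,j_t)\in\{0,\dots,m-1\}\times\{0,1\}^t$.

Let $\eta_i$ be the tautological class of the $i$-th factor. This factor contributes one toric divisor of class $\eta_i-\pi^*\mc A_i$. It also contributes divisors of class $\eta_i$, namely $m-1$ of them if $i=0$ and one otherwise. The remaining toric divisors come from $Y'$. So \eqref{eq:push} shows that the summands of $F_{m*}\mo_X$ are those of the bundles $\pi^*F_{m*}\mc A^x\otimes\mo(-j)$ with $x\in R(j)$. Here $R(j)$ is the set of $x\in\{0,\dots,m-1\}^{t+1}$ such that
$$
0\le mj_0-x_0\le(m-1)^2,\qquad\text{and}\quad x_i=0\iff j_i=0\quad\text{for }i\ge1.
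$$
By (G2), $F_{m*}\mo_X$ generates if and only if, for every $j$, the set $\mc S(j)=\{F_{m*}\mc A^x\mid x\in R(j)\}$ generates $D^b(Y')$.

\emph{Step 2: the choice of $Y'$ and $\mc A_i$.} For $j^*=(m-1,1,\dots,1)$ we have $R(j^*)=\{m-1\}\times\{1,\dots,m-1\}^t$. Consider the following list of congruences, each of the form $\ell(x)\equiv\gamma$:
\begin{equation}\label{eq:list}
\begin{gathered}
x_i\equiv\gamma\quad(1\le i\le t,\ \gamma\not\equiv0,3,4,5),\qquad x_1\equiv3,\qquad x_1\equiv5,\qquad x_t\equiv4,\\
x_{i+1}-x_i\equiv-1,\qquad x_{i+1}-x_i\equiv-2\qquad(1\le i<t).
\end{gathered}
\end{equation}
A point of $R(j^*)$ satisfies none of them exactly when $x_1,\dots,x_t$ is a non-decreasing sequence from $4$ to $5$. These points are
$$
x^h=(m-1,\underbrace{4,\dots,4}_{h},\underbrace{5,\dots,5}_{t-h}),\qquad1\le h\le t-1.
$$
Let $R'$ be the set of the other points of $R(j^*)$. For each $y\in R'$, choose a congruence $\ell\equiv\gamma$ in \eqref{eq:list} satisfied by $y$. Define integral linear forms
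\begin{align*}
\psi_y(x)&=\ell(x)+(\gamma+1)x_0&&(y\in R'),\\
\varphi_c(x)&=6x_0+x_t+m\sum_{h=1}^{t-1}(d^h_c-5)(x_{h+1}-x_h)&&(c\in[k]).
\end{align*}
When $x_0=m-1$, we have $\psi_y(x)\equiv-1$ if and only if $\ell(x)\equiv\gamma$. We also have $\varphi_c(x^h)=md^h_c+m-1$.

Put $Y'=Y\times(\PP^1)^{R'}$. Define the $\mc A_i$ by requiring that $\mc A^x$ have degree $\varphi_c(x)$ on the factor $c$ and degree $\psi_y(x)$ on the factor $y$.

\emph{Step 3: $\mc S(j)$ generates for $j\ne j^*$.} It suffices to find $x\in R(j)$ at which none of the forms is congruent to $-1$.

If $j_0\le m-2$, take $x=(0,3j_1,\dots,3j_t)$. Every form is then congruent to $0$ or $\pm3$, and hence not to $-1$.

If $j_0=m-1$, let $h\ge1$ be the first index with $j_h=0$. Take $x_0=m-1$, take $x_i=4$ for $1\le i<h$, and take $x_i=3j_i$ for $i\ge h$. Then $x_1\in\{0,4\}$, $x_t\in\{0,3\}$, and $x_{i+1}-x_i\in\{0,\pm3,-4\}$ for $i\ge1$. Since $m\ge6$, no congruence in \eqref{eq:list} holds, so $\psi_y(x)\not\equiv-1$ for all $y$. Also $\varphi_c(x)\equiv x_t-6\not\equiv-1$.

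\emph{Step 4: $\mc S(j^*)$ generates if and only if $\mc S$ does.} By \eqref{eq:line}, $F_{m*}\mc A^{x^h}$ is a sum of copies of the external product of $\mo(d^h)$ with a generator on $(\PP^1)^{R'}$. So if $\mc S$ generates, then $\mc S(j^*)$ does.

If $\mc S$ does not generate, (G3) gives $\mc G\ne0$ on $Y$ with $\RG(\mc G(d^h))=0$ for all $h$. Write $\psi_y(y)=mc_y+m-1$, and let $\mc G'$ be the external product of $\mc G$ with the bundles $\mo(-c_y-1)$, $y\in R'$. The K\"unneth formula gives $\RG(\mc G'\otimes F_{m*}\mc A^x)=0$ for all $x\in R(j^*)$. Indeed, for $x=x^h$ the contribution of $Y$ vanishes, and for $x=y\in R'$ the contribution of the factor $y$ vanishes by \eqref{eq:line}. So $\mc S(j^*)$ does not generate.
\end{proof}

\begin{thm}\label{thm:undec}
Fix $m\ge6$. No algorithm decides, given the fan of a smooth projective toric variety $X$, whether $F_{m*}\mo_X$ generates $D^b(X)$.
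\end{thm}

\begin{proof}
No algorithm decides whether a finite simplicial complex $K$ is contractible. This is a consequence of a theorem of S.~P.~Novikov; see \cite[\S10]{VKF} and \cite[Appendix]{Ta}. Integral homology is computable, so the problem remains undecidable for complexes with the homology of a point. For such a $K$, apply Lemma \ref{lem:encode} to $\mc S_K$. By Lemma \ref{lem:contr}, the bundle $F_{m*}\mo_X$ on the resulting variety generates if and only if $K$ is contractible.
\end{proof}

\begin{rem}
The varieties in this proof have unbounded dimension. We do not know whether the problem is decidable in a fixed dimension $n\ge2$, or for $2\le m\le5$.
\end{rem}

\begin{thebibliography}{HHL}
\bibitem[BS]{BS} D.~Bayer, B.~Sturmfels, Cellular resolutions of monomial modules, J. Reine Angew. Math. 502 (1998), 123--140.
\bibitem[Bo]{Bo} A.~Bondal, Derived categories of toric varieties, Oberwolfach Rep. 3 (2006), 284--286.
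\bibitem[BV]{BV} A.~Bondal, M.~Van den Bergh, Generators and representability of functors in commutative and noncommutative geometry, Mosc. Math. J. 3 (2003), 1--36.
\bibitem[BCS]{BCS} L.~Borisov, L.~Chen, G.~Smith, The orbifold Chow ring of toric Deligne--Mumford stacks, J. Amer. Math. Soc. 18 (2005), 193--215.
\bibitem[Br]{Br} A.~Brauer, On a problem of partitions, Amer. J. Math. 64 (1942), 299--312.
\bibitem[Do]{Do} R.~Dosaev, Generators of derived category and toric Frobenius morphism, arXiv:2611.22992.
\bibitem[FH]{FH} D.~Favero, J.~Huang, Rouquier dimension is Krull dimension for normal toric varieties, Eur. J. Math. 9 (2023).
\bibitem[HHL]{HHL} A.~Hanlon, J.~Hicks, O.~Lazarev, Resolutions of toric subvarieties by line bundles and applications, Forum Math. Pi 12 (2024); arXiv:2303.03763.
\bibitem[HP]{HP} A.~Hanlon, D.~Painter, Rational points of fixed denominator in real toric arrangements, arXiv:2408.07164.
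\bibitem[OU]{OU} R.~Ohkawa, H.~Uehara, Frobenius morphisms and derived categories on two dimensional toric Deligne--Mumford stacks, Adv. Math. 244 (2013), 241--267; arXiv:1205.6861.
\bibitem[Or]{Or} D.~Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.
\bibitem[Ri]{Ri} C.~M.~Ringel, Representations of $K$-species and bimodules, J. Algebra 41 (1976), 269--302.
\bibitem[Ta]{Ta} M.~Tancer, Recognition of collapsible complexes is NP-complete, Discrete Comput. Geom. 55 (2016), 21--38.
\bibitem[Th]{Th} J.~F.~Thomsen, Frobenius direct images of line bundles on toric varieties, J. Algebra 226 (2000), 865--874.
\bibitem[VKF]{VKF} I.~A.~Volodin, V.~E.~Kuznetsov, A.~T.~Fomenko, The problem of discriminating algorithmically the standard three-dimensional sphere, Russian Math. Surveys 29:5 (1974), 71--172.
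\bibitem[Yi]{Yi} X.~Yi, Generating systems, generalized Thomsen collections and derived categories of toric varieties, arXiv:2506.23531.
\end{thebibliography}

\end{document}
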